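\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}

\allowdisplaybreaks

\begin{document}

\title[Critical boundary dimension]{The critical boundary dimension for cut-and-project nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every aperiodic totally irrational subspace of dimension at least two, we determine the least boundary dimension of a window whose cut-and-project net is not bi-Lipschitz equivalent to a lattice. In codimension $m$ it equals $m-\min\{1,\tau\}$, where $\tau$ measures the exponential Diophantine type of the subspace. For bounded displacement the answer is $m-\min\{1,\omega\}$, where $\omega$ is the usual Diophantine exponent. We also construct, in every codimension $m\ge2$, a smooth window diffeomorphic to a ball whose nets are not bi-Lipschitz equivalent to a lattice for a residual set of subspaces.
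\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^d$ is a {\em separated net} if its points are a definite distance apart and it meets every ball of some fixed radius. Two nets are {\em bounded displacement equivalent} (BD) if some bijection between them moves points a bounded distance. They are {\em bi-Lipschitz equivalent} (BL) if some bijection $F$ between them is $L$-bi-Lipschitz for some $L$, that is,
\[L^{-1}|y-y'|\le |F(y)-F(y')|\le L|y-y'|.\]
The first relation implies the second, and all lattices are BL to one another. Burago and Kleiner \cite{BK1} and McMullen \cite{McM} discovered that for $d\ge2$ there are nets which are not BL to a lattice. Since then a main problem has been to decide what happens for the nets that model quasicrystals; see the survey \cite{SS}.

Write $\R^k=V\oplus U$, with $\dim V=d$ and $\dim U=m=k-d\ge1$. We assume that $V$ is {\em totally irrational}, meaning that its image in $\R^k/\Z^k$ is dense. We call $V$ {\em aperiodic} if $V\cap\Z^k=\{0\}$. A {\em window} is a bounded set $W\subseteq U$ with non-empty interior which projects injectively to $\R^k/\Z^k$. It is {\em regular} if it is the closure of its interior and $\partial W$ has measure zero. For $x\in\R^k$ the associated {\em cut-and-project net} is
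\[Y_{W,x}=\{v\in V: v+x\in W+\Z^k\}.\]
Let $N_\eps(E)$ be the open $\eps$-neighborhood of a set $E$, and $|E|$ its measure. The upper Minkowski dimension of $\partial W$ is
\[\dim_M\partial W=\inf\{s: |N_\eps(\partial W)|\ll\eps^{m-s}\text{ for }0<\eps<1\},\]
and it always lies between $m-1$ and $m$.

Burago and Kleiner \cite{BK2} asked whether cut-and-project nets are always BL to lattices, and proved this for $(d,k)=(2,3)$, interval windows and Diophantine $V$. Haynes, Kelly and Weiss \cite{HKW} proved that if $V$ satisfies a Diophantine condition, which almost every $V$ does, then every window with $\dim_M\partial W<m$ gives a net BL to a lattice. They also obtained BD for almost every $V$ when $\dim_M\partial W=m-1$ and $d>m+1$. Further sufficient conditions were found by Koivusalo and Lagac\'e \cite{KL}. In codimension one, Haynes \cite{H1} removed the Diophantine condition for windows built from certain intervals adapted to $V$. The question for windows with boundary of measure zero is recorded in \cite{Open}, and Haynes \cite{H2} recently answered it negatively, with a plane in $\R^3$ and a window with countable boundary. He also proved \cite{H3} that for planes in $\R^3$, finite unions of intervals always give nets BL to $\Z^2$.

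These results leave open how the arithmetic of $V$ and the roughness of $W$ trade off against each other. In particular, they do not say whether the Diophantine condition in \cite{HKW} is needed, or whether a smooth window can give a counterexample. In this paper we find the exact trade-off for every aperiodic $V$, for both equivalence relations.

For $\xi\in\Z^k$ let $\xi_V$ be the orthogonal projection of $\xi$ to $V$, and set
\begin{align*}
\omega(V)&=\sup\{t\ge0: |\xi_V|<|\xi|^{-t}\text{ for infinitely many }\xi\in\Z^k\},\\
\tau(V)&=\sup\{t\ge0: |\xi_V|<\exp(-|\xi|^{t})\text{ for infinitely many }\xi\in\Z^k\}.
\end{align*}
Dirichlet's theorem gives $\omega(V)\ge m/d$. By the Borel--Cantelli lemma, $\omega(V)=m/d$ and $\tau(V)=0$ for almost every $V$.

\begin{theorem}\label{thm.BL}
Let $V$ be totally irrational and aperiodic, with $d\ge2$, and let $s=m-\min\{1,\tau(V)\}$.
\begin{enumerate}
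\item[(i)] If $\dim_M\partial W<s$, then every net $Y_{W,x}$ is BL to a lattice.
\item[(ii)] There is a regular window with $\dim_M\partial W=s$ for which no net $Y_{W,x}$ is BL to a lattice.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.BD}
Let $V$ be totally irrational, and let $s=m-\min\{1,\omega(V)\}$.
\begin{enumerate}
\item[(i)] If $\dim_M\partial W<s$, then every net $Y_{W,x}$ is BD to a lattice.
\item[(ii)] There is a regular window with $\dim_M\partial W=s$ for which no net $Y_{W,x}$ is BD to a lattice.
\end{enumerate}
\end{theorem}

The following statements are immediate consequences.

\begin{corollary}
Let $V$ be totally irrational and aperiodic, with $d\ge2$.
\begin{enumerate}
\item[(a)] Some regular window gives a net which is not BL to a lattice, however well $V$ avoids rational relations.
\item[(b)] All windows with $\dim_M\partial W<m$ give nets BL to lattices if and only if, for every $c>0$, the inequality $|\xi_V|\ge\exp(-|\xi|^c)$ holds for all but finitely many $\xi\in\Z^k$.
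\item[(c)] If $d\le m$, then some window with $\dim_M\partial W=m-1$ gives a net which is not BD to a lattice. If $d>m$, then for almost every $V$ there is no such window.
\end{enumerate}
\end{corollary}

Thus (b) gives the exact Diophantine condition for the BL theorem of \cite{HKW}, and (c) gives the exact range of dimensions for its BD theorem. Our third theorem shows that smoothness of the window does not rescue the question of Burago and Kleiner.

\begin{theorem}\label{thm.smooth}
Let $d,m\ge2$ and $U=\{0\}\times\R^m$. There is a window $W\subseteq U$ with $C^\infty$ boundary, diffeomorphic to a closed ball, such that for a residual set of subspaces $V$ no net $Y_{W,x}$ is BL to a lattice. For each rational $t>1$, one of these subspaces has $\tau(V)=t$. The window can be taken arbitrarily $C^\infty$-close to a smooth convex body.
\end{theorem}

By Theorem \ref{thm.BL}(i), an aperiodic $V$ with this property must have $\tau(V)\ge1$. By \cite{H3}, the ambient dimension $k=4$ is the smallest in which a smooth example exists.

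Let us explain where the two formulas come from. Suppose that $|\xi|=H$ and that $\xi_V$ is very small. Then, for a time of about $1/|\xi_V|$, the orbit of $V$ stays close to a family of hyperplanes at spacing $1/H$. By modifying the window near these hyperplanes we can control a proportion $a=H^{-\gamma}$ of the points of the net, at the price of a boundary of dimension $m-\gamma$. This destroys BD once $a$ times the {\em length} $1/|\xi_V|$ is large. It destroys BL once $a$ times the {\em number of scales} $\log(1/|\xi_V|)$ is large, up to a logarithmic factor. The second assertion is made precise by Theorem \ref{thm.bad}, which is the main technical step.

The idea of forcing a segment to be stretched more at each successive scale is due to Burago and Kleiner \cite{BK1} and McMullen \cite{McM}. Discrete and quantitative forms of it appear in \cite{Mag,CN,DKK}. To get the exact dimension we need a gain per step which is linear in $a$, against an arbitrary background, and we prove this from scratch. The use of a window to switch individual points on and off goes back to a remark in \cite{Open}, and the earlier result closest to Theorem \ref{thm.BL}(ii) is \cite{H2}. Part (i) of each of the first two theorems follows the Fourier method of \cite{HKW}, with smooth weights to avoid losing anything in the exponent. The obstruction to BD is the classical Fourier test for coboundaries (compare \cite{Pet}), and rough boundaries were used to a similar end by Laczkovich \cite{L2}.

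\section{Initial reduction of the problem}\label{sec.red}

After permuting coordinates we may write $V=\{(v,Av):v\in\R^d\}$, with $A$ an $m\times d$ matrix, and we identify $V$ with $\R^d$. The map $P(v,u)=u-Av$ has kernel $V$. We use it to identify $U$ with $\R^m$, and we write $x$ in place of $Px$.

A point $v$ of the net satisfies $v+x=w+(n,p)$ for a unique $w\in W$ and a unique $(n,p)\in\Z^d\times\Z^m$. The pairs $(n,p)$ which occur are those with $An+x-p\in W$, and $v=n+O(1)$. So, after moving each point a bounded distance, the counting measure of $Y_{W,x}$ becomes
\[\mu_{W,x}=\sum_{n\in\Z^d}\sum_{p\in\Z^m}1_W(An+x-p)\,\delta_n.\]
If $W$ has diameter less than $1$, as all the windows we construct will, then $Y_{W,x}$ is BD to
\[Y'_{W,x}=\{n\in\Z^d: An+x\in W \bmod 1\}.\]

Write $\|\cdot\|$ for the distance to the nearest integer vector in the supremum norm. Total irrationality says that $\|A^Th\|>0$ for all non-zero $h\in\Z^m$, or equivalently that $A\Z^d$ is dense modulo $1$. Aperiodicity says that $n\mapsto An \bmod 1$ is injective. For $\xi=(-p,h)$ we have $|\xi_V|\asymp|A^Th-p|$, and $|\xi|\asymp|h|$ when this is small. So $\omega(V)$ and $\tau(V)$ are unchanged if, in their definitions, we replace $|\xi_V|$ by $\|A^Th\|$ and $|\xi|$ by $|h|$. We put
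\[\Theta(H)=\min\{\|A^Th\|: h\in\Z^m,\ 0<|h|\le H\}\qquad(H\ge1).\]

We will use two known criteria. The first is from \cite{BK2} for $d=2$ and from \cite{ACG} in general.

\begin{theorem}\label{thm.BKcrit}
Let $Y\subseteq\R^d$ be a separated net and $\lambda>0$. If
\[\sum_{j\ge1}\ \sup_Q\left|\frac{\#(Y\cap Q)}{\lambda|Q|}-1\right|<\infty,\]
where $Q$ runs over the axis-parallel cubes of side $2^j$, then $Y$ is BL to a lattice.
\end{theorem}

\begin{theorem}[\cite{L1}]\label{thm.Lcrit}
Let $Y\subseteq\R^d$ be a separated net and $\lambda>0$. Suppose that
\[\big|\#(Y\cap\Omega)-\lambda|\Omega|\big|\ll\per\Omega\]
for all finite unions $\Omega$ of unit lattice cubes, where $\per\Omega$ is the $(d-1)$-dimensional measure of $\partial\Omega$. Then $Y$ is BD to a lattice.
\end{theorem}

Our examples which are not BL to a lattice rest on a local obstruction. Let $B_R$ be the closed ball of radius $R$ about $0$ in $\R^d$. We call $\mathcal P\subseteq\Z^d\cap B_R$ an {\em $L$-bad patch} if no $Y\subseteq\Z^d$ with $Y\cap B_R=\mathcal P$ has an $L$-bi-Lipschitz bijection onto $\Z^d$. We say that the pair $(A,W)$ has a {\em stable} $L$-bad patch if there are $x_0$ and $R$ such that $Y'_{W,x_0}\cap B_R$ is $L$-bad and none of the points $An+x_0$, $|n|\le R$, lies on $\partial W$ modulo $1$.

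\begin{lemma}\label{lem.stable}
Let $W$ have diameter less than $1$. If $A$ is totally irrational and $(A,W)$ has a stable $L$-bad patch for arbitrarily large $L$, then no net $Y_{W,x}$ is BL to a lattice.
\end{lemma}
\begin{proof}
A stable patch does not change when $x_0$ is moved slightly. Given $x$, choose $n_0\in\Z^d$ with $An_0+x$ close to $x_0$ modulo $1$. Then $Y'_{W,x}-n_0$ meets $B_R$ in the bad patch. Hence $Y'_{W,x}$ has no $L$-bi-Lipschitz bijection onto $\Z^d$, for any $L$.
\end{proof}

\section{Analysis of return times and bad patches}

\subsection{Return times to a window}
Fix an even smooth function $\phi\ge0$ on $\R^d$, supported in the unit ball and with integral $1$, and let $\phi_R(v)=R^{-d}\phi(v/R)$. Write $e(t)=\exp(2\pi it)$. For $0<\beta,\eps<1$ put
\[T_\beta(\eps)=\frac{\eps^{-\beta}}{\Theta(\eps^{-1-\beta})}.\]

\begin{lemma}\label{lem.equi}
Let $G\subseteq\R^m$ be bounded, let $G^+=N_\eps(G)$, and let $G^-$ be the complement of $N_\eps(\R^m\setminus G)$. If $R\ge T_\beta(\eps)$ then, for all $x$ and $v$,
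\[(1-C\eps)|G^-|\le(\mu_{G,x}*\phi_R)(v)\le(1+C\eps)|G^+|,\]
where $C$ depends only on $d,m$ and $\beta$.

In particular, let $G$ be a ball whose radius $\delta$ is small in terms of $d,m,\beta$, and let $r\ge T_\beta(\delta/2)$. Then every ball of radius $r$ in $\R^d$ contains at least $c\,\delta^mr^d$ points of $Y'_{G,x}$, where $c=c(d,m)>0$.
\end{lemma}
\begin{proof}
Let $\psi_\eps$ be a standard mollifier on $\R^m$, supported in the open $\eps$-ball. Then $1_{G^-}*\psi_\eps\le1_G\le1_{G^+}*\psi_\eps$. Let $g$ be the periodization of $1_{G^\pm}*\psi_\eps$. It has $\widehat g(0)=|G^\pm|$ and $|\widehat g(h)|\ll_N|G^\pm|(1+\eps|h|)^{-N}$ for every $N$. By Poisson summation, for $R\ge1$,
\[\sum_{n\in\Z^d}e(\theta\cdot n)\phi_R(v-n)\ll_N(1+R\|\theta\|)^{-N},\]
and for $\theta=0$ the sum is $1+O_N(R^{-N})$.

Put $H=\eps^{-1-\beta}$, so that $R\ge R\,\Theta(H)\ge\eps^{-\beta}$. Expand $g$ in its Fourier series and split the series at $|h|=H$. This shows that $\sum_ng(An+x)\phi_R(v-n)$ differs from $|G^\pm|$ by
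\[\ll_N|G^\pm|\Big(H^m\eps^{\beta N}+\sum_{|h|>H}(\eps|h|)^{-N}\Big)\ll_N|G^\pm|H^m\eps^{\beta N}.\]
For large $N$ this is $\ll\eps|G^\pm|$. The last assertion follows by taking $\eps=\delta/2$ and using $\phi_r\ll r^{-d}$.
\end{proof}

In the other direction, write $\widehat{1}_W(h)=\int_We(-h\cdot u)\,du$.

\begin{lemma}\label{lem.fourier}
Let $W$ be a regular window of diameter less than $1$. If some $Y'_{W,x}$ is BD to a lattice, then $|\widehat1_W(h)|\ll\|A^Th\|$ for all non-zero $h\in\Z^m$ with $\|A^Th\|$ sufficiently small.
\end{lemma}
\begin{proof}
Suppose that $Y'_{W,x}$ is matched with a lattice $\mathcal L$, with displacement at most $K$. Let $\theta$ be a shortest vector in $A^Th+\Z^d$. It is non-zero, and if it is small then it is not in the dual lattice of $\mathcal L$. Hence the sum of $e(-\theta\cdot y)$ over $\mathcal L\cap B_R$ is $o(|B_R|)$. By equidistribution of $An+x$, the same sum over $Y'_{W,x}\cap B_R$ is $\big(e(h\cdot x)\widehat1_W(h)+o(1)\big)|B_R|$. The matching shows that the two sums differ by at most $(2\pi K|\theta|+o(1))|B_R|$.
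\end{proof}

\subsection{Boxes and stretching}
The rest of this section is devoted to the following theorem. It says that control over a proportion $a$ of the points, through about $a^{-1}\log a^{-1}$ scales, is enough to create a bad patch.

\begin{theorem}\label{thm.bad}
For $d\ge2$ and $L\ge2$ there are $a_0,C>0$ with the following property. Let $0<a\le a_0$, $r\ge1$ and
\[R=r\exp(Ca^{-1}\log a^{-1}).\]
Let $Y_0$ and $Z$ be disjoint subsets of $\Z^d\cap B_R$. Suppose that each ball of radius $r$ in $B_R$ contains a point of $Y_0$ and at least $ar^d$ points of $Z$. Then $Y_0\cup Z'$ is an $L$-bad patch for some $Z'\subseteq Z$.
\end{theorem}

Until the end of the section, implied constants depend only on $d$ and $L$. Put
\[\kappa=c_0a,\qquad\eta=a^2.\]
The constant $c_0\in(0,1)$ will be chosen at the end, in terms of $d$ and $L$, and no implied constant depends on it. The number $a_0$ is chosen after $c_0$, so we may assume that $\eta/\kappa$ is as small as we need. Let $J$ be the least integer with $(1+\kappa)^{J-1}>2L^2$. Then $J\ll1/\kappa$, and so $J\le1/\eta$. For $1\le j\le J$ define a wavelength, a width and a length by
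\[\ell_j=r\eta^{-1-(d+4)(J-j)},\qquad w_j=\ell_j/\eta,\qquad\Lambda_j=w_j/\eta^{d+2}.\]
Note that $1\le r\le\eta\ell_j$ and $\Lambda_{j+1}=\eta\ell_j$. We choose $C$ so that $R\ge\Lambda_1/\eta=r\eta^{-1-(d+4)J}$.

Take a maximal set of lines through the origin with mutual angles at least $\eta$, and let $\mathcal E$ contain one unit vector from each. Then $\#\mathcal E\ll\eta^{1-d}$. For each $\mathbf e\in\mathcal E$ fix orthonormal coordinates $x_1,\dots,x_d$ whose first axis is $\mathbf e$. A {\em box of generation $j$ and direction $\mathbf e$} is a subset of $B_{R/2}$ which in these coordinates has the form
\[Q=z+[0,\Lambda_j)\times[-w_j,w_j]^{d-1},\qquad z\in\Lambda_j\Z^d.\]
To it we attach the test function
\[\varphi_Q(x)=\chi_Q(x)\cos(\pi x_1/\ell_j),\qquad\chi_Q(x)=\min\{1,\,2\dist(x,\R^d\setminus Q)/w_j\}.\]

Now let $Y\subseteq\Z^d$ contain $Y_0$, and let $F:Y\to\Z^d$ be an $L$-bi-Lipschitz bijection. By Kirszbraun's theorem we may extend $F$ to an $L$-Lipschitz map $\R^d\to\R^d$. The {\em stretch} of the box $Q$ is
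\[\sigma(Q)=|F(z+\Lambda_j\mathbf e)-F(z)|/\Lambda_j.\]
The endpoints $z$ and $z+\Lambda_j\mathbf e$ are within $r$ of points of $Y$, so
\begin{equation}\label{eqn.stretch}
1/(2L)\le\sigma(Q)\le L.
\end{equation}
Let $Q^*=z+[-w_j,\Lambda_j+w_j]\times[-2w_j,2w_j]^{d-1}$. We call $Q$ {\em taut} if
\begin{equation}\label{eqn.taut}
|F(x)-F(x')|\le(1+\kappa)\sigma(Q)|x-x'|+\kappa\ell_j
\end{equation}
for all $x,x'\in Q^*$ with $|x-x'|\le3L^2\ell_j$.

\begin{lemma}\label{lem.taut}
If $Q$ is taut then $\big|\sum_{y\in Y}\varphi_Q(y)\big|\ll\kappa|Q|$.
\end{lemma}
\begin{proof}
We drop the subscript $j$ and write $\sigma=\sigma(Q)$. Let $u$ be the unit vector with $F(z+\Lambda\mathbf e)-F(z)=\sigma\Lambda u$, and let $g=F\cdot u$. Put $M=(1+\kappa)\sigma\ell+\kappa\ell$ and
\[\Delta(x)=M-\big(g(x+\ell\mathbf e)-g(x)\big).\]
By \eqref{eqn.taut}, $\Delta\ge0$ on the box $Q^\circ=z+[-w/2,\Lambda+w/2]\times[-3w/2,3w/2]^{d-1}$. Integrate $g(x+\ell\mathbf e)-g(x)$ along a segment which crosses $Q^\circ$ in the direction $\mathbf e$. The integral telescopes to $\ell(\sigma\Lambda+O(w))$. Since $w\le\kappa\Lambda$, it follows that $\int_{Q^\circ}\Delta\ll\kappa\ell|Q|$.

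Let $Y_Q$ be the set of points of $Y$ within distance $2L^2\ell$ of $Q$. The function $\Delta$ is $2L$-Lipschitz and $\kappa\ell\ge1$. Comparing its values with its integrals over unit cubes, we obtain
\begin{equation}\label{eqn.defect}
\sum_{y\in Y_Q}\big(\Delta(y)+\Delta(y+\ell\mathbf e)\big)\ll\kappa\ell|Q|.
\end{equation}

Choose $b\in\Z^d$ within $\sqrt d$ of $\sigma\ell u$, and let $Sy$ be the point of $Y$ with $F(Sy)=F(y)+b$. Then $S$ is a permutation of $Y$ which moves each point by at most $2L^2\ell$. Fix $y\in Y_Q$ and write
\[Sy=y+\ell\mathbf e+\zeta,\qquad\zeta_1=\zeta\cdot\mathbf e.\]
We will bound $|\zeta|^2$, and then $|\zeta_1|$, linearly in terms of $\Delta$.

The vector $p=F(y+\ell\mathbf e)-F(y)$ has $|p|\le M$ and $p\cdot u=M-\Delta(y)$. Therefore
\[|p-\sigma\ell u|^2\le(M-\sigma\ell)^2+2\sigma\ell\Delta(y)\ll\kappa^2\ell^2+\ell\Delta(y).\]
There is a point of $Y$ within $r$ of $y+\ell\mathbf e$. The lower bi-Lipschitz inequality for this point and $Sy$ gives $|\zeta|\ll|p-b|+r$. Hence
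\begin{equation}\label{eqn.zeta}
|\zeta|^2/\ell\ll\kappa\ell+\Delta(y).
\end{equation}

Next, we have $g(Sy)-g(y)=\sigma\ell+O(1)$, and consequently
\[g(y+2\ell\mathbf e)-g(Sy)\ge\sigma\ell-\Delta(y)-\Delta(y+\ell\mathbf e)-O(1).\]
Apply \eqref{eqn.taut} to the pairs $(y,Sy)$ and $(Sy,y+2\ell\mathbf e)$, and use \eqref{eqn.stretch}. For both choices of sign we find that
\[|\ell\mathbf e\pm\zeta|\ge\ell-O\big(\kappa\ell+\Delta(y)+\Delta(y+\ell\mathbf e)\big).\]
On the other hand, $|\ell\mathbf e\pm\zeta|\le\ell\pm\zeta_1+|\zeta|^2/(2\ell)$. Together with \eqref{eqn.zeta}, this yields
\begin{equation}\label{eqn.zeta1}
|\zeta_1|\ll\kappa\ell+\Delta(y)+\Delta(y+\ell\mathbf e).
\end{equation}

Translation by $\ell\mathbf e$ reverses the sign of the cosine in $\varphi_Q$, and $\chi_Q$ is $(2/w)$-Lipschitz. So for $y\in Y_Q$,
\[|\varphi_Q(Sy)+\varphi_Q(y)|\ll|\zeta_1|/\ell+\ell/w=|\zeta_1|/\ell+\eta.\]
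For the other points of $Y$, both terms on the left vanish. Since $S$ is a permutation, summing over $Y$ and using \eqref{eqn.zeta1} and \eqref{eqn.defect} gives $2\big|\sum_Y\varphi_Q\big|\ll\kappa|Q|$.
\end{proof}

\begin{lemma}\label{lem.exists}
At least one box is taut.
\end{lemma}
\begin{proof}
Suppose not. Let $Q$ be a box of generation $j<J$ contained in $B_{R/4}$. Then \eqref{eqn.taut} fails for some pair $x,x'$. After interchanging them if necessary, there is an $\mathbf e'\in\mathcal E$ within angle $\eta$ of $x'-x$. In the coordinates belonging to $\mathbf e'$, choose $z'\in\Lambda_{j+1}\Z^d$ nearest to $x$, and let $t=\lfloor|x-x'|/\Lambda_{j+1}\rfloor$. The points $z'$ and $z'+t\Lambda_{j+1}\mathbf e'$ are within $O(\eta\ell_j)$ of $x$ and $x'$, respectively. Hence
\begin{align*}
|F(z'+t\Lambda_{j+1}\mathbf e')-F(z')|&>(1+\kappa)\sigma(Q)|x-x'|+\kappa\ell_j-O(\eta\ell_j)\\
&>(1+\kappa)\sigma(Q)\,t\Lambda_{j+1}.
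\end{align*}
So $t\ge1$, and one of the $t$ boxes of generation $j+1$ along this segment has stretch greater than $(1+\kappa)\sigma(Q)$. This box lies within $O(w_j)$ of $Q$.

Start from a box of generation $1$ with $z=0$, and repeat this step. All the boxes obtained lie within $O(\Lambda_1)$ of the origin, and therefore in $B_{R/4}$. The last one has stretch at least $(1+\kappa)^{J-1}/(2L)>L$, contrary to \eqref{eqn.stretch}.
\end{proof}

\subsection{Construction of bad patches}
It remains to choose $Z'$ so that the conclusion of Lemma \ref{lem.taut} fails for every box. This is possible because the boxes hardly overlap.

\begin{proof}[Proof of Theorem \ref{thm.bad}]
Let $Q$ be a box of generation $j$. Call a point of $Q\cap\Z^d$ {\em private} to $Q$ if it lies in no other box of generation $j$ or later. We claim that
\begin{equation}\label{eqn.private}
\#\{y\in Q\cap\Z^d: y\text{ is not private to }Q\}\ll\eta^2|Q|.
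\end{equation}
Boxes of the same generation and direction are disjoint. For each other direction, the boxes of generation $j$ which meet $Q$ lie along $O(1)$ lines. Each such line makes an angle at least $\eta$ with the axis of $Q$, so the boxes along it meet $Q$ in a portion of length $O(w_j/\eta)$. Over all directions this accounts for $O(\eta^{-d}w_j^d)=O(\eta^2|Q|)$ integer points.

Now let $i>j$. The boxes of generation $i$ in one direction contain $O(w_i^{d-1}\Lambda_i)$ integer points in each cube of side $\Lambda_i$. Since $\Lambda_i\le w_j$, they contain $O(\eta^{(d+2)(d-1)}|Q|)$ integer points of $Q$. Summing over the directions and over at most $1/\eta$ generations gives $O(\eta^{(d+1)(d-1)-1}|Q|)$. This proves \eqref{eqn.private}, because $d\ge2$.

The set where $|\varphi_Q|\ge1/2$ contains $\gg|Q|/r^d$ disjoint balls of radius $r$, so $\sum_Z|\varphi_Q|\gg a|Q|$. Let $Z_Q^\pm$ be the set of points of $Z$ which are private to $Q$ and satisfy $\pm\varphi_Q>0$. By \eqref{eqn.private},
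\[\sum_{Y_0\cup Z_Q^+}\varphi_Q-\sum_{Y_0\cup Z_Q^-}\varphi_Q\gg a|Q|.\]
So one of these two sums has absolute value $\gg a|Q|$. Let $Z_Q$ be the corresponding set $Z_Q^\pm$, and let $Z'$ be the union of the sets $Z_Q$ over all boxes.

No point is private to two different boxes. Hence the points of $Z'\cap Q$ outside $Z_Q$ are among those counted in \eqref{eqn.private}. It follows that
\[\Big|\sum_{Y_0\cup Z'}\varphi_Q\Big|\gg a|Q|\qquad\text{for every box }Q.\]
Suppose that $Y\cap B_R=Y_0\cup Z'$ and that $Y$ has an $L$-bi-Lipschitz bijection onto $\Z^d$. By Lemmas \ref{lem.exists} and \ref{lem.taut}, for some box the same sum is $\ll c_0a|Q|$. This is a contradiction once $c_0$ is small enough in terms of $d$ and $L$.
\end{proof}

\section{Proofs of Theorems \ref{thm.BL}, \ref{thm.BD} and \ref{thm.smooth}}

We begin with the two positive statements. Write $\mu=\mu_{W,x}$, $\lambda=|W|$ and
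\[\D(R)=\sup_v|(\mu*\phi_R)(v)-\lambda|.\]
This quantity is bounded for $R\ge1$. If $|N_\eps(\partial W)|\ll\eps^\gamma$ with $0<\gamma\le1$, then Lemma \ref{lem.equi} gives
\begin{equation}\label{eqn.D}
\D(R)\ll\eps^\gamma\qquad\text{whenever }R\ge T_\beta(\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.BL}(i)]
By hypothesis we can choose $\tau(V)<t<\gamma\le1$ with $|N_\eps(\partial W)|\ll\eps^\gamma$. Choose $\beta$ with $(1+\beta)t<\gamma$. Since $\Theta(H)\gg\exp(-H^t)$, we have $\log T_\beta(\eps)\ll\eps^{-(1+\beta)t}$. So \eqref{eqn.D} gives $\D(R)\ll(\log R)^{-1-c}$ for some $c>0$.

Let $Q$ be a cube of side $\rho$. Its indicator function lies between the convolutions of $\phi_{\sqrt\rho}$ with the indicators of two concentric cubes of side $\rho\pm O(\sqrt\rho)$. Therefore
\[\big|\#(Y_{W,x}\cap Q)-\lambda|Q|\big|\ll\big(\D(\sqrt\rho)+\rho^{-1/2}\big)|Q|.\]
The factor in parentheses is summable over $\rho=2^j$, and Theorem \ref{thm.BKcrit} applies.
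\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.BD}(i)]
This time choose $\omega(V)<t<\gamma\le1$, and $\beta$ with $\beta+(1+\beta)t<\gamma$. Then $T_\beta(\eps)\ll\eps^{-\beta-(1+\beta)t}$, so $\D(R)\ll R^{-1-c}$ for some $c>0$.

Let $\Omega$ be a finite union of unit lattice cubes, and put
\[K_j=\phi_1*\phi_2*\dots*\phi_{2^j},\qquad I_j=\int1_\Omega*K_j\,d\mu-\lambda|\Omega|.\]
There are $O(\per\Omega)$ points of the net within a bounded distance of $\partial\Omega$. Hence $\#(Y_{W,x}\cap\Omega)-\lambda|\Omega|=I_0+O(\per\Omega)$. Since $|\mu*K_j-\lambda|\le\D(2^j)$ everywhere, we have $I_j\to0$ and
\[|I_j-I_{j+1}|\le\D(2^j)\int|1_\Omega-1_\Omega*\phi_{2^{j+1}}|\ll2^j\D(2^j)\per\Omega.\]
Summing over $j$ gives $|I_0|\ll\per\Omega$, and Theorem \ref{thm.Lcrit} applies.
\end{proof}

For the two negative statements, part (i) shows that it is enough to construct windows with $\dim_M\partial W\le s$. The required estimates come from the next two lemmas.

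\begin{lemma}\label{lem.sheets}
Let $0<\gamma<1$, $H=|h|\ge1$ and $\delta=H^{-\gamma/m}$. Let $D\subseteq\R^m$ be a ball of radius at most $2\delta$, and let $\Sigma=\{u:h\cdot u\in\frac14\Z\}$. Then $|N_\eps(D\cap\Sigma)|\ll\eps^\gamma$ for $0<\eps\le3$, with a constant depending only on $m$.
\end{lemma}
\begin{proof}
If $\eps\ge1/H$, the measure is $\ll\delta^m+\eps^m\ll\eps^\gamma$. If $\eps<1/H$, note that $1/H\le\delta$. So $D$ meets $O(\delta H)$ of the hyperplanes, and each contributes $O(\delta^{m-1}\eps)$. The total is $\ll H^{1-\gamma}\eps\le\eps^\gamma$.
\end{proof}

Fix a closed ball $W_0$ and a point $z_*\notin W_0$, both inside an open ball small enough to be a window of diameter less than $1$. We choose them so that $\partial W_0$ and $z_*$ avoid the countable set $A\Z^d+\Z^m$.

At stage $j$ we will select a small number $\delta_j$, a closed ball $D_j$ of radius $\delta_j$ centered at distance $3\delta_j$ from $z_*$, and a set $E_j$ inside the concentric ball of radius $2\delta_j$. We always take $\delta_j\le2^{-j}$, and so small that this larger ball lies in the ambient ball and misses
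\[W_{j-1}=W_0\cup E_1\cup\dots\cup E_{j-1}.\]
The final window $W$ is the closure of $\bigcup_jW_j$.

\begin{lemma}\label{lem.assemble}
Let $\gamma_j\ge0$ be a non-decreasing sequence with limit $\gamma_\infty\le1$. Suppose that each $E_j$ is the closure of its interior, and that for $0<\eps<1$
\[|N_\eps(\partial E_j)|\le\min\{C_j\eps,\ C\eps^{\gamma_j}\},\]
with $C$ independent of $j$. Then $W$ is regular and $\dim_M\partial W\le m-\gamma_\infty$.
\end{lemma}
\begin{proof}
The boundary of $W$ lies in $\partial W_0\cup\{z_*\}\cup\bigcup_j\partial E_j$, which has measure zero. So $W$ is regular. Fix $i$. The sets $\partial W_0$ and $\partial E_j$ with $j<i$ contribute $O_i(\eps)$ to $|N_\eps(\partial W)|$. The sets $E_j$ with $\delta_j\le\eps$ lie within $5\eps$ of $z_*$, so together with $z_*$ they contribute $O(\eps^m)$. There remain $O(\log(2/\eps))$ indices, each contributing $O(\eps^{\gamma_i})$. Hence $\dim_M\partial W\le m-\gamma_i$ for every $i$.
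\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.BD}(ii)]
Let $\gamma_j>0$ increase strictly to $\min\{1,\omega(V)\}$. At stage $j$ choose $h_j\in\Z^m$, with $H=|h_j|$ very large, such that $\|A^Th_j\|\le H^{-\gamma_j}/j$. Put $\delta_j=H^{-\gamma_j/m}$, and let $E$ be the closure of
\[\{u\in\operatorname{int}D_j:\cos(2\pi h_j\cdot u)>0\}.\]
Since $\delta_jH$ is large, $\operatorname{Re}\widehat1_E(h_j)\ge c\,\delta_j^m$ for some $c=c(m)>0$. So one of the two choices $E_j=E$ and $E_j=\emptyset$ gives $|\widehat1_{W_j}(h_j)|\ge c\,\delta_j^m/2$, and we make this choice. We take the later radii so small that $\sum_{i>j}|E_i|\le c\,\delta_j^m/4$. Then
\[|\widehat1_W(h_j)|\ge\tfrac14c\,H^{-\gamma_j}\ge\tfrac14c\,j\,\|A^Th_j\|\qquad\text{for all }j.\]
We have $\partial E\subseteq\partial D_j\cup(D_j\cap\Sigma)$, with $\Sigma$ as in Lemma \ref{lem.sheets}. That lemma and Lemma \ref{lem.assemble} show that $W$ is regular with $\dim_M\partial W\le s$. By Lemma \ref{lem.fourier}, none of its nets is BD to a lattice.
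\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.BL}(ii)]
We first describe stage $j$ for an arbitrary sufficiently small $\delta=\delta_j$, and any fixed $\beta\in(0,1)$. Let $c$ be the constant of Lemma \ref{lem.equi}, let $C_j$ be the constant of Theorem \ref{thm.bad} for $L=j+1$, and put
\begin{equation}\label{eqn.param}
a=c\,\delta^m,\qquad r=T_\beta(\delta/2),\qquad R=R_j=r\exp(C_ja^{-1}\log a^{-1}).
\end{equation}
By Lemma \ref{lem.equi}, the sets
\[Y_0=Y'_{W_{j-1},0}\cap B_R\qquad\text{and}\qquad Z=Y'_{D_j,0}\cap B_R\]
satisfy the hypotheses of Theorem \ref{thm.bad}. So $Y_0\cup Z'$ is $(j+1)$-bad for some $Z'\subseteq Z$.

For $n\in Z'$ let $u_n\in D_j$ be the point congruent to $An$. Let $E_j$ be the union of very small disjoint closed balls centered at the points $u_n$. By aperiodicity, we can choose the radii so that these balls contain no other point $An \bmod 1$ with $|n|\le R$. We can also arrange that their boundaries avoid $A\Z^d+\Z^m$. Then $Y'_{W_j,0}\cap B_R=Y_0\cup Z'$.

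Since $z_*\notin A\Z^d+\Z^m$, we may take all later $\delta_i$ so small that the sets $E_i$ miss the points $An\bmod1$ with $|n|\le R_j$. The final pair $(A,W)$ then has a stable $(j+1)$-bad patch for every $j$. By Lemma \ref{lem.stable}, no net $Y_{W,x}$ is BL to a lattice. By Lemma \ref{lem.assemble} with $\gamma_j=0$, the window is regular. This completes the proof when $\tau(V)=0$.

Suppose now that $\tau(V)>0$, and let $\gamma_j>0$ increase strictly to $\min\{1,\tau(V)\}$. We will choose $\delta_j$ so that
\begin{equation}\label{eqn.content}
|N_\eps(\partial E_j)|\ll\eps^{\gamma_j}\qquad(0<\eps<1),
\end{equation}
with a constant depending only on $m$. Lemma \ref{lem.assemble} then finishes the proof.

Write $\gamma=\gamma_j$. Choose $t$ with $\gamma<t<\tau(V)$, and $\beta$ with $(1+\beta)\gamma<1$. The function
\[h\mapsto|h|^{-t}\log(1/\|A^Th\|)\]
is unbounded. So there are $h\in\Z^m$ of arbitrarily large norm $H$ at which its value is at least $1$, and at least its value at every non-zero integer vector of norm at most $H$. For such an $h$, put $\Psi=\log(1/\|A^Th\|)$. Then
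\begin{equation}\label{eqn.record}
\Psi\ge H^t\qquad\text{and}\qquad\log(1/\Theta(H'))\le(H'/H)^t\,\Psi\quad\text{for }1\le H'\le H.
\end{equation}
Take $\delta=H^{-\gamma/m}$ and let $H\to\infty$ through these values. We have $(\delta/2)^{-1-\beta}=o(H)$, so \eqref{eqn.record} gives $\log r=o(\Psi)$. Also $a^{-1}\log a^{-1}\ll H^\gamma\log H=o(\Psi)$. By \eqref{eqn.param}, therefore,
\[\log R=o(\Psi).\]

Put $\rho=e^{-\Psi/2}$. For large $H$ we have $\rho<\delta/3$ and $\#Z'\le\rho^{-(1-\gamma)}$. Moreover,
\[\|h\cdot u_n\|=\|A^Th\cdot n\|\le\sqrt d\,Re^{-\Psi}\le\rho\qquad(n\in Z').\]
So each $u_n$ is within $\rho$ of the set $\Sigma$ of Lemma \ref{lem.sheets}. Take the radii of the balls in $E_j$ to be less than $\rho$, and let $D$ be the ball of radius $2\delta$ concentric with $D_j$.

For $\eps\ge\rho$ we have $N_\eps(\partial E_j)\subseteq N_{3\eps}(D\cap\Sigma)$, and \eqref{eqn.content} follows from Lemma \ref{lem.sheets}. For $\eps<\rho$, each of the spheres contributes $O(\eps)$, so
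\[|N_\eps(\partial E_j)|\ll\rho^{-(1-\gamma)}\eps\le\eps^\gamma.\]
This proves \eqref{eqn.content}.
\end{proof}

In the last proof we place the controlled points just above a flat face of the window. They are then much closer to the face than to each other, so they can be captured by bumps which are small in every $C^j$ norm.

\begin{proof}[Proof of Theorem \ref{thm.smooth}]
With $U=\{0\}\times\R^m$, the identification of $U$ with $\R^m$ in Section \ref{sec.red} does not depend on $A$. Write points of $\R^m$ as $(u_1,u')$, and write $\alpha\in\R^d$ for the first row of $A$ and $A'$ for the remaining rows.

{\em Choice of matrices.} Given $t>1$, take a real number $\vartheta$ whose continued fraction denominators satisfy $q_{i+1}\asymp\exp(q_i^t)$. Let $\alpha$ be the sum of $(\vartheta,0,\dots,0)$ and any rational vector. Then $t$ is the supremum of the $\gamma$ for which $\|q\alpha\|<\exp(-q^\gamma)$ for infinitely many positive integers $q$. By the Borel--Cantelli lemma, for almost every $A'$ there is a $c_1>0$ such that
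\begin{equation}\label{eqn.dioph}
\|A^Th\|\ge c_1|h|^{-k}\quad(h'\ne0),\qquad\|A'n\|\ge c_1|n|^{-k}\quad(n\ne0),
\end{equation}
for all $h=(h_1,h')\in\Z^m$ and $n\in\Z^d$. Such an $A$ is totally irrational and aperiodic, and its subspace has $\tau(V)=t$. Choose a countable dense set of these matrices which includes one for each rational $t>1$. List them as $A_1,A_2,\dots$, with each one occurring infinitely often.

{\em The window.} Let $W_0\subseteq\{u_1\le0\}$ be a smooth convex body of diameter less than $1/2$ whose boundary contains an $(m-1)$-dimensional closed disc $\{0\}\times D$. Choose disjoint closed discs $D_j$ in the interior of $D$, all within a compact subset of that interior. We will construct smooth functions $f_j\ge0$, supported in $D_j$, with $C^j$ norms as small as we please. Put
\[W_j=W_{j-1}\cup\{(u_1,u'):u'\in D_j,\ 0\le u_1\le f_j(u')\},\qquad W=\bigcup_jW_j.\]
Thus $W$ is obtained from $W_0$ by replacing the flat disc with the graph of $\sum f_j$. If the norms decrease quickly enough, then $W$ has $C^\infty$ boundary, is diffeomorphic to a ball, and is as close to $W_0$ as we wish.

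{\em Stage $j$.} Let $A=A_j$. Constants in this stage may depend on $j$. There is a $\gamma>1$ such that $\Psi=\log(1/\|q\alpha\|)\ge q^\gamma$ for arbitrarily large $q$, and we let $q\to\infty$ through these values. Let $p$ be the integer vector nearest to $q\alpha$, and put
\[\Gamma=\{n\in\Z^d:p\cdot n\equiv0\bmod q\},\qquad\rho=e^{-\Psi/2}.\]
Choose $x=(x_1,x')$, with $2\rho<x_1<3\rho$, so that no point $An+x$ lies on $\partial W_{j-1}$ modulo $1$. This excludes only a null set of $x$. Let $D_j'$ be the disc concentric with $D_j$ of half its radius, and let
\[Z_\infty=\{n\in\Gamma:A'n+x'\in D_j'\bmod1\}.\]

The group $\Gamma$ is a union of at least $q^{d-1}$ cosets of $q\Z^d$. On each coset we apply Lemma \ref{lem.equi}, with $\beta=1/2$, to the matrix $qA'$ and a fixed small ball inside $D_j'$. By \eqref{eqn.dioph}, this matrix has $\Theta(H)\ge c_1(qH)^{-k}$. We conclude that, for some $r\asymp q^{k+1}$ and $a\asymp1/q$, every ball of radius $r$ contains at least $ar^d$ points of $Z_\infty$. For large $q$ every such ball also meets $Y'_{W_0,x}$, by Lemma \ref{lem.equi} again. Let $R$ be the radius given by Theorem \ref{thm.bad} for $a$, $r$ and $L=j+1$. Then
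\[\log R\ll q\log q=o(\Psi).\]

For $n\in\Gamma\cap B_R$ we have $\|\alpha\cdot n\|\le\sqrt d\,Re^{-\Psi}\le\rho$. So for $n\in Z=Z_\infty\cap B_R$, the point $An+x$ is congruent to a point $(u_{n,1},u_n')$ with $\rho\le u_{n,1}\le4\rho$ and $u_n'\in D_j'$. In particular $Z$ is disjoint from $Y_0=Y'_{W_{j-1},x}\cap B_R$. Theorem \ref{thm.bad} gives $Z'\subseteq Z$ such that $Y_0\cup Z'$ is $(j+1)$-bad.

By \eqref{eqn.dioph}, the points $A'n+x'$ with $|n|\le R$ are separated modulo $1$ by at least $2\nu$, where $\nu=\frac12c_1(2R)^{-k}$. Fix a smooth function $b:\R^{m-1}\to[0,1]$, supported in the open unit ball, with $b(0)=1$. Put
\[f_j(u')=5\rho\sum_{n\in Z'}b\Big(\frac{u'-u_n'}{\nu}\Big).\]
The bumps have disjoint supports, which lie in $D_j$ for large $q$. Among the points $An+x$ with $|n|\le R$, those with $n\in Z'$ now lie in the interior of $W_j$, and no other lies over a bump. So $Y'_{W_j,x}\cap B_R=Y_0\cup Z'$, and this patch is stable. Finally,
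\[\|f_j\|_{C^j}\ll\rho\,\nu^{-j}=e^{-\Psi/2+o(\Psi)},\]
which is as small as we please for large $q$.

We take all later $f_i$ smaller than half the distance from the finitely many points $An+x$, $|n|\le R$, to $\partial W_j$ modulo $1$. Then $(A_j,W)$ has a stable $(j+1)$-bad patch.

{\em Conclusion.} Let $\mathcal O_L$ be the set of matrices $A$ for which $(A,W)$ has a stable $L$-bad patch. It is open, because a stable patch is unchanged by a small perturbation of $A$. It contains every $A_j$, because each of these occurs infinitely often in the list. So $\bigcap_{L=2}^\infty\mathcal O_L$ is residual and contains all the $A_j$. The totally irrational matrices also form a residual set, and graphs of matrices form a dense open subset of the Grassmannian. The theorem now follows from Lemma \ref{lem.stable}.
\end{proof}

\end{document}
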